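\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\newcommand{\Pav}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathcal{V}}
\begin{document}
\title{Detector-independent measurements of squeezed light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariance of two photocurrents gives the degree of squeezing free of electronic noise, provided that the detectors are linear, calibrated and uncorrelated. We prove that these conditions can be dropped if the two beams receive known random phase flips and displacements before detection. For light with bounded mean squared photon number, we derive a confidence interval for the degree of squeezing that is valid for every detector. The detector may be lossy and nonlinear, have arbitrarily correlated noise, drift and memory, and be entangled with the source. For linear detectors dominated by electronic noise, the width of the interval has the same scaling with the noise power and the number of samples as the Cram\'er--Rao limit of a perfectly calibrated homodyne detector. For a stationary source independent of the detector, the same scheme yields the characteristic function of the state.
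\end{abstract}
\maketitle

Since the work of Hanbury Brown and Twiss~\cite{hbt}, weak optical fluctuations have been extracted from noisy electronics by correlating two detectors. Fluctuations that are common to both survive the averaging, while the private noise of each does not. However, the product of two currents does not tell whether a common fluctuation came from the light or from the apparatus.

This difficulty is encountered in \emph{continuous variable quantum optics}. In homodyne detection (HD) the signal interferes with a local oscillator (LO), and the electronic noise (EN) of the receiver adds to the measured variance. Krivitsky \emph{et al.}~\cite{kriv08,kriv09} demonstrated that the covariance of the two photocurrents is free of this contribution. Their derivation assumes linear detectors, uncorrelated EN, an LO with known noise and a calibrated shot noise level. At low power their experiment was limited by a residual correlation of the EN. The present paper removes all four assumptions by placing the trust in a modulator in front of the detectors. Its main result is the confidence interval (\ref{main}), which involves no model of the detection.

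Correlation measurements of squeezing go back to Refs.~\cite{ohm,vogel95}. They have since been applied to microwave fields~\cite{menzel} and to optomechanics~\cite{aggarwal}, relying on independent detection chains. Multiplexing witnesses nonclassicality with unknown detectors~\cite{sperling17,bohmann,sperling20}. These detectors must respond independently of each other, and the measured quantities still depend on their response. A recent squeezing witness allows an unknown LO but trusts the photodetection~\cite{krishnaswamy}. Data-pattern tomography~\cite{rehacek,cooper} handles an unknown detector that behaves in the same way for the signal and for a set of probe states. Measurement-device-independent tests of entanglement~\cite{abiuso,larsen} admit arbitrary local measurements, but the detector noise stays in the measured variances and can mask the effect. To our knowledge, no earlier method determines the degree of squeezing with an error bound that holds for all detectors.

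Our ingredients are known separately. Phase switching comes from radio astronomy~\cite{ryle}. Adding and later subtracting a random offset is the sliding scale technique of digitizers~\cite{cottini}, and Ref.~\cite{abiuso} compares untrusted outputs with Gaussian random amplitudes. For qubits, random Pauli operations are used to symmetrize readout errors~\cite{trex} and to protect a delegated measurement~\cite{shettell}. Unlike Pauli operations, displacements cannot be drawn uniformly. The main technical task is therefore to control the error of a randomization with finite energy.

Consider first the usual HD setup. Let $a$ be the signal mode, $n=a^\dagger a$, and $X=a+a^\dagger$ the quadrature of interest, so that the vacuum variance is one. The normalized photocurrent fluctuations are $i_{1,2}=X_{LO}\pm X+e_{1,2}$, where $e_j$ is the EN. If the $e_j$ are independent with variance $2\sigma^2$, the subtraction method returns $\mathrm{var}\,X+\sigma^2$. The correlation method returns, in general,
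\begin{equation}
\mathrm{cov}(i_1,i_2)=\mathrm{var}\,X_{LO}-\mathrm{var}\,X+\mathrm{cov}(e_1,e_2).
\label{old}
\end{equation}
Common pick-up and excess LO noise thus have the same signature as squeezing.

We replace this arrangement by a \emph{randomized correlation method}. In each of $N$ rounds a signal pulse is divided on a symmetric beamsplitter, with vacuum in the other port. The field in arm $j=1,2$ is multiplied by a random sign $s_j=\pm1$ and then displaced by $\gamma_j/\sqrt2$, where $\gamma_j=(u_j+iv_j)/2$. A coherent input is transformed as
\begin{equation}
|\alpha\rangle\to\Big|\frac{s_1\alpha+\gamma_1}{\sqrt2}\Big\rangle\Big|\frac{s_2\alpha+\gamma_2}{\sqrt2}\Big\rangle .
\label{mod}
\end{equation}
The signs are unbiased, the $u_j$ and $v_j$ are Gaussian with zero mean and variance $W^2$, and all six settings are independent. We write $s=(s_1,s_2)$ and $\gamma=(\gamma_1,\gamma_2)$, and denote the density of $\gamma$ by $p(\gamma)\propto\exp[-2(|\gamma_1|^2+|\gamma_2|^2)/W^2]$.

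Both beams enter a detector, which returns two real numbers $y=(y_1,y_2)$. From these we form
\begin{equation}
z_j=s_j(y_j-u_j),\qquad \Psi_\pm=k(z_1\pm z_2),
\end{equation}
where $k>0$ is fixed in advance, as are $W$ and $N$. In the intended operation, $y_j$ is $\sqrt2$ times a homodyne reading of arm $j$, plus noise. The mean of $z_1z_2$ is then
\begin{equation}
S=\av{X^2}-1 .
\end{equation}
Since $S\ge\mathrm{var}\,X-1$, with equality for a squeezed vacuum, a negative $S$ certifies and quantifies squeezing. The signs serve to separate optical from electronic correlations. The displacements hide the signs from the detector and set the unit of amplitude.

We do not assume that the detector operates as intended. In each round it performs an arbitrary positive operator-valued measure $M(dy)$ on both beams and on an auxiliary system $D$, which contains the LO, the electronics and any memory. Let $\rho$ be the joint state of the incoming pulse and $D$, conditioned on the record of earlier rounds. Both $M$ and $\rho$ may change from round to round and depend on that record. We write $\av{\cdot}$ for expectations in $\rho$, and $\E$ for the corresponding average over the settings and outcomes of the round. We assume only the following:

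(i) The modulator performs (\ref{mod}). Its settings are drawn independently of everything else, and during the round they reach the detector only through the light.

(ii) The outcome $y$ is delivered before the next round.

(iii) In every round $\av{n}\le\bar n$ and $\av{n^2}\le\nu^2$, with known $\bar n$ and $\nu$. One may always take $\bar n=\nu$.

We now calculate $F_\pm=\E e^{i\Psi_\pm}$. For fixed $s$ and a function $g(y,\gamma)$, which may also depend on $s$, define
\begin{equation}
\hat A[g]=\int d^4\gamma\,p(\gamma)\int g(y,\gamma)\,U_\gamma^\dagger M(dy)U_\gamma ,
\end{equation}
where $U_\gamma$ is the displacement of the two arms. If $|g|\le h(\gamma)$, then $\|\hat A[g]\|\le\E h$. Let $A[g](\alpha)$ be the diagonal element of $\hat A[g]$ in the state $|s_1\alpha/\sqrt2\rangle|s_2\alpha/\sqrt2\rangle$. It is an operator on $D$.

Suppose for the moment that $\rho$ has a photon number cutoff. Any trace-class operator $\tau$ with such a cutoff can be written as $\int d^2\alpha\,|\alpha\rangle\langle\alpha|\otimes P_\tau(\alpha)$, where $P_\tau$ is a finite sum of derivatives of the delta function~\cite{sudarshan}. For a smooth function $O(\alpha)$ with values in the bounded operators on $D$, put
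\[
\Pav{O}_\tau=\int d^2\alpha\,\mathrm{Tr}[P_\tau(\alpha)O(\alpha)],
\]
omitting the index when $\tau=\rho$. Then $\E g$ is the average of $\Pav{A[g]}$ over $s$. Multiplying $O$ by $\alpha$ or $\alpha^*$ amounts to replacing $\tau$ by $a\tau$ or $\tau a^\dagger$. The Cauchy--Schwarz inequality bounds the relevant trace norms:
\begin{equation}
\|a\rho\|_1\le\sqrt{\bar n},\quad\|a^2\rho\|_1\le\nu,\quad\|a\rho a^\dagger\|_1\le\nu .
\label{norms}
\end{equation}

Let $x=\alpha+\alpha^*$. For real $q$ and $0\le t\le1$ we have
\begin{equation}
\big|\Pav{e^{iq(1-t)x}A[g](t\alpha)}_\tau\big|\le e^{q^2/2}\|\hat A[g]\|\,\|\tau\|_1 .
\label{lemma}
\end{equation}
To see this, take the beamsplitter isometry
\[
J|\alpha\rangle=|ts_1\alpha/\sqrt2\rangle|ts_2\alpha/\sqrt2\rangle|\sqrt{1-t^2}\,\alpha\rangle
\]
and set $q'=q\sqrt{(1-t)/(1+t)}$. Since $\langle\alpha|e^{iqX}|\alpha\rangle=e^{iqx-q^2/2}$, the bracket in (\ref{lemma}) equals $e^{q'^2/2}\,\mathrm{Tr}[J\tau J^\dagger(\hat A[g]\otimes e^{iq'X_3})]$, where $X_3$ is the quadrature of the third mode. The bound follows from $|q'|\le|q|$.

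The dependence on the signal can now be moved from the unknown detector to the known density $p$. The substitution $\gamma\to\gamma-ts\alpha$ increases each $z_j$ by $tx$. It therefore increases $\Psi_\pm$ by $q_\pm tx$, with $q_+=2k$ and $q_-=0$. Dropping the index $\pm$, we find
\begin{align}
B(t)&\equiv e^{-iqtx}A[e^{i\Psi}](t\alpha)\nonumber\\
&=A\big[e^{i\Psi}p(\gamma-ts\alpha)/p(\gamma)\big](0),
\end{align}
and $F$ is the average of $\Pav{e^{iqx}B(1)}$ over $s$. In the second line, derivatives with respect to $t$ act on $p$ alone. Differentiating and undoing the substitution gives
\begin{align}
e^{iqx}B^{(l)}(t)&=e^{iq(1-t)x}A[H_le^{i\Psi}](t\alpha),\\
H_1&=\alpha\xi^*+\alpha^*\xi,\nonumber\\
H_2&=\alpha^2\xi^{*2}+\alpha^{*2}\xi^2+2|\alpha|^2\big(|\xi|^2-4/W^2\big),\nonumber
\end{align}
where $\xi=2(s_1\gamma_1+s_2\gamma_2)/W^2$. The variable $|\xi|^2$ is exponentially distributed, with mean and standard deviation $4/W^2$. Applying (\ref{norms}) and (\ref{lemma}) term by term, we obtain
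\begin{align}
|\Pav{e^{iqx}B'(t)}|&\le4\sqrt{\bar n}\,e^{q^2/2}/W,\label{d1}\\
|\Pav{e^{iqx}B''(t)}|&\le16\nu\,e^{q^2/2}/W^2.\label{d2}
\end{align}

Finally, let $\V[g]$ be the average of $A[g](0)$ over $s$. Reversing $s_2$ exchanges $\Psi_+$ and $\Psi_-$, while reversing both signs turns $\Psi_\pm$ into $-\Psi_\pm$. Hence
\begin{equation}
m_k\equiv\V[e^{i\Psi_+}]=\V[e^{i\Psi_-}]=\V[\cos\Psi_\pm]
\label{m}
\end{equation}
is a Hermitian operator on $D$ with $\|m_k\|\le1$. It is the average of $B(0)$ for both choices of $\Psi$. To leading order, the detector thus enters the sum and the difference through the same factor.

We draw two consequences. The first is a witness of squeezing, together with a reconstruction of the state, for a stationary source. The second is a measurement of the degree of squeezing for any source satisfying (iii).

{\it Witnessing squeezing:} Suppose that every pulse has the same state and is uncorrelated with $D$ and with earlier rounds. Let $\chi(q)=\av{e^{iqX}}$. Integrating (\ref{d1}) over $t$ shows that $e^{-2k^2}F_+$ lies within $4\sqrt{\bar n}/W$ of $\chi(2k)\av{m_k}$, and that $F_-$ lies within the same distance of $\av{m_k}$. Eliminating $\av{m_k}$ gives
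\begin{equation}
\big|e^{-2k^2}F_+-\chi(2k)F_-\big|\le8\sqrt{\bar n}/W .
\label{ratio}
\end{equation}
The cutoff can now be removed. Normalized truncations of $\rho$ converge to $\rho$ in trace norm and satisfy (iii), and (\ref{ratio}) contains only expectations of bounded operators.

Inequality (\ref{ratio}) bounds the conditional mean of $e^{-2k^2}e^{i\Psi_+}-\chi(2k)e^{i\Psi_-}$ in every round. The real and imaginary parts of this variable lie in $[-2,2]$. By the Azuma--Hoeffding inequality~\cite{azuma}, the sample mean of either part differs from the average of its conditional means by more than $\epsilon$ with probability at most $2e^{-N\epsilon^2/8}$. Denote averages over the $N$ rounds by a bar. Then, \emph{for every detector and with probability at least $1-\delta$,}
\begin{equation}
\left|\chi(2k)-e^{-2k^2}\frac{\overline{e^{i\Psi_+}}}{\overline{e^{i\Psi_-}}}\right|
\le\frac{\frac{8\sqrt{\bar n}}{W}+4\sqrt{\frac{\ln(4/\delta)}{N}}}{\big|\overline{e^{i\Psi_-}}\big|}.
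\label{char}
\end{equation}
The statement is void if the denominator vanishes.

Classical light obeys $|\chi(q)|\le e^{-q^2/2}$~\cite{vogel00}. For a Gaussian state, the modulus of the ratio of sample means in (\ref{char}) estimates $\exp[2k^2(1-\mathrm{var}\,X)]$, which is above, equal to or below one for squeezed, coherent or thermal light. Moreover, (\ref{char}) holds for every $k$ and, on replacing $a$ and $\gamma_j$ by $ae^{-i\phi}$ and $\gamma_je^{-i\phi}$ in the definitions of $X$ and $u_j$, for every quadrature. It thus gives each value of the characteristic function, which determines the state, without a dark or a vacuum reference run.

As an illustration, take a pure squeezed vacuum with $\mathrm{var}\,X=1/2$, and two linear receivers whose independent Gaussian EN equals the shot noise ($\sigma^2=1$). The subtraction method would show excess noise. Choose $\bar n=1$, $k^2=1/8$, $W=10^3$, $N=10^6$ and $\delta=10^{-3}$. The variance of $z_1-z_2$ is $4(1+\sigma^2)$, so that $F_-=e^{-1/2}$ and the right-hand side of (\ref{char}) is about $0.032$. This resolves $\chi(2k)=0.882$ from the classical limit $0.779$.

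{\it Detector-independent degree of squeezing:} We now allow the source to vary and to be entangled with $D$. In each round we evaluate
\begin{equation}
T=\frac{\sin kz_1\,\sin kz_2}{k^2},\qquad G=(1-\cos\Psi_-)^2 .
\end{equation}
Here $T$ is a bounded version of the product $z_1z_2$, and $G$ monitors the detector noise. We take $k\le1/4$ and abbreviate
\[
\lambda=e^{2k^2}<1.134,\quad\mu=4\nu+3,\quad R^2=\E G+\frac{20\nu}{W^2}.
\]

We restore the cutoff and expand $B(1)=B(0)+B'(0)+\int_0^1(1-t)B''(t)\,dt$. Reversing both signs reverses $\xi$ and $\Psi_\pm$, so $\V[\xi\cos\Psi_\pm]=0$. Together with (\ref{d2}) this gives
\begin{equation}
F_\pm=\Pav{e^{iq_\pm x}(m_k+iL_\pm)}+r_\pm ,
\label{second}
\end{equation}
where $L_\pm=\alpha\ell_\pm+\alpha^*\ell_\pm^\dagger$ is Hermitian, $\ell_\pm=\V[\xi^*\sin\Psi_\pm]$, and $|r_\pm|\le8\nu e^{q_\pm^2/2}/W^2$. Since $2k^2\,\E T=\mathrm{Re}(F_--F_+)$, we find
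\begin{equation}
\E T=\av{fm_k}+\frac{\Pav{L_+\sin2kx}+\mathrm{Re}(r_--r_+)}{2k^2},
\label{ET}
\end{equation}
with $f=(1-\lambda\cos2kX)/2k^2$. The remainders $r_\pm$ contribute at most $8\lambda\nu/(kW)^2$.

The unknown operators $m_k$ and $\ell_+$ can be bounded by the data. The map $\V$ is integration against a positive operator-valued measure. By Naimark's theorem~\cite{paulsen} it has the form $\V[g]=K^\dagger\hat gK$, with an isometry $K$ and commuting operators $\hat g$. From $KK^\dagger\le1$ and $\V[|\xi|^2]=4/W^2$ it follows that, for real bounded $g$,
\begin{equation}
\V[g]^2\le\V[g^2],\quad\V[\xi^*g]\V[\xi^*g]^\dagger\le\frac{4\V[g^2]}{W^2}.
\label{schwarz}
\end{equation}
The first inequality yields
\[
(1-m_k)^2\le\V[G]=\tfrac32-2m_k+\tfrac12m_{2k}.
\]
The real part of (\ref{second}) for $F_-$ shows that $|\av{m_k}-\E\cos\Psi_-|\le8\nu/W^2$, and this holds for every value of $k$. Using it at $k$ and at $2k$, we get
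\begin{equation}
\av{(1-m_k)^2}\le R^2 .
\label{R}
\end{equation}
The second inequality in (\ref{schwarz}), with $\sin^2\Psi\le2(1-\cos\Psi)$, then gives
\[
\av{\ell_+\ell_+^\dagger}\le8\av{1-m_k}/W^2\le8R/W^2 .
\]

Now $\Pav{L_+\sin2kx}=2\lambda\,\mathrm{Re}\av{\ell_+\sin(2kX)\,a}$. Since $Xa=a^2+n$, we have $\av{a^\dagger\sin^2(2kX)a}\le4k^2\av{a^\dagger X^2a}\le16k^2\nu^2$. The Cauchy--Schwarz inequality and the inequality of arithmetic and geometric means give
\begin{equation}
\frac{|\Pav{L_+\sin2kx}|}{2k^2}\le\frac{4\lambda\nu\sqrt{8R}}{kW}\le\frac{8\lambda\nu}{(kW)^2}+4\lambda\nu R .
\end{equation}
Inserting this in (\ref{ET}), we arrive at
\begin{equation}
|\E T-\av{fm_k}|\le\frac{16\lambda\nu}{(kW)^2}+4\lambda\nu R .
\label{step}
\end{equation}
Relations (\ref{R}) and (\ref{step}) involve only bounded operators, so the cutoff is removed as before.

It remains to compare $\av{fm_k}$ with $S$. The triangle inequality applied to $X^2=a^2+a^{\dagger2}+2n+1$ gives $\av{X^4}^{1/2}\le\nu+(\nu+2)+(2\nu+1)=\mu$. Also $\av{X^2}\le4\av{n}+2\le\mu-1$, and $\mu\ge3$. Write
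\[
f=\lambda\frac{\sin^2kX}{k^2}-c,\qquad c=\frac{\lambda-1}{2k^2},
\]
where $0\le c-1\le\lambda k^2$ and $c<1.07$. Then $\av{f^2}\le\lambda^2\mu^2+c^2\le(1.2\mu)^2$, and (\ref{R}) implies $|\av{fm_k}-\av{f}|\le1.2\mu R$. Next, $\theta^2-\theta^4/3\le\sin^2\theta\le\theta^2$ implies
\[
-k^2(\mu^2/3+\lambda)\le\av{f}-S\le2ck^2(\mu-1),
\]
and hence $|\av{f}-S|\le\mu^2k^2/2$. Adding these two errors to (\ref{step}) and using $4\nu\le\mu$, we obtain in every round
\begin{equation}
|\E T-S|\le\frac{19\nu}{(kW)^2}+\frac{\mu^2k^2}{2}+2.4\mu R .
\label{bias}
\end{equation}

To pass to a finite record, put $\Lambda=\ln(3/\delta)$. If a variable $Y$ satisfies $\E e^Y\le1$ in every round, the product of the $N$ factors $e^Y$ has mean at most one. By Markov's inequality, $\overline Y\le\Lambda/N$ except with probability $\delta/3$. We use this three times. For $w=\pm k^2T/2$ we have $|w|\le1/2$, so that $e^{w-w^2}\le1+w$~\cite{cms}, and $Y=w-w^2-\E w$ qualifies. For $0\le G\le4$, convexity gives $e^{-G/4}\le1-(1-e^{-1})G/4$, and $Y=[(1-e^{-1})\E G-G]/4$ qualifies. With probability at least $1-\delta$, therefore,
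\begin{align*}
|\overline T-\overline{\E T}|&\le k^2\overline{T^2}/2+2\Lambda/(k^2N),\\
\overline{\E G}&\le1.6\,\overline G+6.4\Lambda/N .
\end{align*}
Averaging (\ref{bias}) over the rounds and using the concavity of the square root proves the main result.

\emph{Under assumptions (i)--(iii), for every detector and every $k\le1/4$, the average $\overline S$ of the conditional values of $S$ satisfies}
\begin{equation}
\Pr\big(|\overline S-\overline T|\le\Delta\big)\ge1-\delta,
\label{main}
\end{equation}
\emph{where}
\begin{align}
\Delta={}&\frac{19\nu}{(kW)^2}+\frac{k^2}{2}\big(\mu^2+\overline{T^2}\big)+\frac{2\Lambda}{k^2N}\nonumber\\
&+2.4\mu\sqrt{1.6\,\overline G+\frac{6.4\Lambda}{N}+\frac{20\nu}{W^2}}\,.
\label{Delta}
\end{align}

For a stationary source independent of the detector, $\overline S$ is simply $S$. The half-width $\Delta$ is computed from the record and contains no detector parameter. Pick-up, crosstalk, saturation or a wrong gain can widen the interval, but they cannot lower its confidence level.

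We next show that the interval is narrow whenever the detector follows the displacements. Suppose that $\E z_j^4\le\zeta^4$ in each round, with $\zeta\ge1$. The errors may be non-Gaussian, mutually correlated and dependent on the light. Then $\E T^2\le\zeta^4$ and $\E G\le4k^4\zeta^4$. For $N\ge256$, the choice $W=\sqrt N$ and $k^2=1/(\zeta^2\sqrt N)$ bounds the mean of $\Delta$ by
\begin{equation}
\frac{\zeta^2}{\sqrt N}\Big[19\nu+2\Lambda+\frac{\mu^2+1}{2}+2.4\mu\sqrt{6.4(1+\Lambda)+20\nu}\Big].
\label{rate}
\end{equation}
For a Gaussian state of zero mean and linear receivers with Gaussian EN, $z_j$ has variance $2+2\sigma^2+S$, so that $\zeta^2=\sqrt3\,(2+2\sigma^2+S)$. For comparison, a trusted HD with exactly known EN produces Gaussian samples of variance $1+\sigma^2+S$. By the Cram\'er--Rao bound, any unbiased estimate of $S$ from these samples has a standard deviation of at least $\sqrt{2/N}\,(1+\sigma^2+S)$. For $\sigma^2\ge1$ we have $\zeta^2\le3\sqrt3\,(1+\sigma^2+S)$. The bound (\ref{rate}) then exceeds the Cram\'er--Rao limit by at most a factor that depends only on $\nu$ and $\delta$.

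In the example above, $S=-1/2$, $\sigma^2=1$ and $\av{n^2}<0.3$, and one finds $\E T^2\le12.75$ and $\E G\le48k^4$. Take $\nu=1$, $W=10^4$, $N=10^8$, $k^2=5\times10^{-5}$ and $\delta=10^{-3}$. The means of the four terms of (\ref{Delta}) are then at most $0.0038$, $0.0016$, $0.0033$ and $0.016$. The value $\av{X^2}=0.5$ is thus certified to about $\pm0.025$ at $99.9\%$ confidence, with displacements of $W^2/4=2.5\times10^7$ photons per arm and pulse.

The remaining assumptions deserve comment. Some bound on the brightness is necessary in this scheme. Suppose that the signal is coherent with $x\gg W$, and that the detector measures $\sqrt2$ times the quadrature of each arm without noise. The sign of each reading reveals $s_j$, except with probability at most $\exp[-x^2/(2W^2+4)]$. The detector can then subtract $s_jx$ and add Gaussian noise with covariance matrix $2\sigma^2\delta_{ij}+S_0s_is_j$, which is nonnegative for $S_0\ge-\sigma^2$. The record is that of a squeezed vacuum with $S=S_0<0$ and EN $\sigma^2$, although the light is classical.

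The amplitudes and phases of the displacements must be calibrated, and this replaces the calibration of the shot noise level. In particular, a coherent reference is needed, which Ref.~\cite{krishnaswamy} avoids. The modulator need not inject the displacements without loss. Mixing an arm with a coherent beam on any beamsplitter is an exact displacement followed by loss, and that loss can be assigned to the detector. The same is true of additive noise on the auxiliary beams, if it is independent of the settings. Errors that depend on the settings are not covered. Finally, the dynamic range of a real receiver limits the useful $W$, and with it the attainable $\Delta$. We have not optimized the constants, and we do not know whether $W$ could grow more slowly than $\sqrt N$ in (\ref{rate}).

In conclusion, we have shown theoretically that random phase flips and displacements make the correlation measurement of squeezing independent of any model of the detector. The method covers the correlated EN that limited the experiment of Ref.~\cite{kriv08}, as well as LO noise, loss, nonlinearity and memory. It gives the degree of squeezing with a finite-sample error bar whose scaling, when EN dominates, matches that of a calibrated homodyne detector. For a stationary and independent source it also determines the state. An experimental test remains to be done.

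\end{document}
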